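\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{{\bf S}}
\newcommand{\Dp}{\D^{\on{perf}}}
\newcommand{\Df}{\D^{\on{fin}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\add}{add}
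\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\idx}{idx}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\CoSing}{CoSing}
\DeclareMathOperator{\tr}{tr}

\title{Cluster theory of topological Fukaya categories in all Dynkin types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a marked surface and a simply-laced Dynkin type, Christ identified a Higgs category with a cosingularity category and with a topological Fukaya category. We prove this for all Dynkin types, including $B$, $C$, $F$ and $G$, and for every cluster tilting object. In each type, we show that the Fukaya category additively categorifies the cluster algebra of higher Teichm\"uller theory. It realizes the seeds of Goncharov--Shen, no cluster tilting object has a loop or a $2$-cycle at a non-frozen vertex, and the reachable cluster tilting objects are in bijection with the clusters. There is no restriction on the characteristic.

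We also determine the Hom-finite coefficient categories for which the topological Fukaya categories of all marked surfaces have cluster tilting objects, and prove the equivalence for each of them.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\bS$ be a marked surface and $G$ a simply connected simple algebraic group. The moduli space $\mathcal{A}_{G,\bS}$ of decorated twisted $G$-local systems carries a cluster structure. It was constructed by Fock--Goncharov in type $A$ \cite{FG06} and by Goncharov--Shen for all $G$ \cite{GS19}. This paper is about the additive categorification of the resulting cluster algebra.

For simply-laced $G$, a candidate was found by Christ \cite{Chr25b}. He associates with $\bS$ and the Dynkin diagram $I$ of $G$ a relative $3$-Calabi--Yau category. His main theorem says that its Higgs category and its cosingularity category are both equivalent to the topological Fukaya category of $\bS$ with coefficients in
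\[ \C_I=\CoSing(\Pi_2(I))=\Dp(\Pi_2(I))/\Df(\Pi_2(I))\,, \]
where $\Pi_2(I)$ is the derived preprojective algebra. Whether this category categorifies the cluster algebra is left open there.

We remove the assumption on $G$ and prove the categorification. Every Dynkin diagram $I$ is the quotient of a simply-laced one by a group $\Omega$ of order $1$, $2$ or $3$. The category $\C_I$ can be defined over any field $k$ which has a Galois extension with group $\Omega$, see Section~\ref{subsec:CI}. This is no condition if $I$ is simply-laced, and $\mathbb{Q}$ and all finite fields qualify for every $I$. We show:

\begin{theorem}[Section~\ref{sec:proof}]\label{thm:main}
Let $\bS$ be a connected triangulable marked surface with non-empty boundary and without punctures. Let $I$ be a Dynkin diagram of any type, and $k$ a field as above.
\begin{enumerate}[(1)]
\item Given an ideal triangulation and a reduced word of $w_0$ for each triangle, $\Fuk(\bS,\C_I)$ has a cluster tilting object $T^0$ whose extended exchange matrix is that of the corresponding seed of $\mathcal{A}_{G,\bS}$.
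\item For every cluster tilting object $T$, the dg algebra $\G_T=\tau_{\geq 0}\Mor(T,T)$ is smooth and relative left $3$-Calabi--Yau, and $\Dp(\G_T)$ does not depend on $T$. The following are equivalent as exact $\infty$-categories:
\begin{enumerate}[i)]
\item the Higgs category $\mathcal{H}_{\G_T}$,
\item the cosingularity category $\CoSing(\G_T)$,
\item the topological Fukaya category $\Fuk(\bS,\C_I)$.
\end{enumerate}
\item No cluster tilting object of $\Fuk(\bS,\C_I)$ has a loop or a $2$-cycle at a non-frozen vertex. Mutation of cluster tilting objects induces the mutation of extended exchange matrices.
\item The cluster tilting objects reachable from $T^0$ are in bijection with the clusters of $\mathcal{A}_{G,\bS}$, and their indecomposable summands with the cluster variables. Exchange sequences correspond to exchange relations.
\end{enumerate}
\end{theorem}

In ii) and iii), the exact sequences are the cofiber sequences which split on the boundary of $\bS$. For simply-laced $I$ and one particular $T$ for each triangulation, part (2) is \cite[Thm.~1.1]{Chr25b}. Our proof of the equivalences is independent of that theorem. We do take from \cite{Chr25b} the Calabi--Yau properties in the simply-laced case.

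In the rest of the introduction, we discuss general coefficients, the proof of part (3), and the questions which remain open.

\subsection{General coefficient categories}

The equivalences in Theorem~\ref{thm:main} hold for a reason which has little to do with Dynkin diagrams.

\begin{theorem}[Section~\ref{subsec:triangle}]\label{thm:general}
Let $\C$ be an idempotent complete Hom-finite stable $\infty$-category over a field. The following are equivalent.
\begin{enumerate}[(a)]
\item $\C$ has an additive generator, whose endomorphism algebra has a cluster tilting module.
\item $\Fuk(\Delta,\C)$ has a cluster tilting object, where $\Delta$ is the triangle.
\item $\Fuk(\bS,\C)$ has a cluster tilting object for every marked surface $\bS$.
\end{enumerate}
In this case, $\mathcal{H}_{\G_T}\simeq\CoSing(\G_T)\simeq\Fuk(\bS,\C)$ for every cluster tilting object $T$.
\end{theorem}

The equivalence of (a) and (b) answers, for Hom-finite $\C$, a question from \cite[Section 1.2]{Chr25a}.

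\medskip
\noindent{\bf Earlier work}

The equivalence of the three categories was first proven for $I=A_1$ in \cite{Chr22}, and for the simply-laced triangle by Keller--Liu \cite{KL25}. The implication from (b) to (c) is a case of Christ's gluing theorem \cite[Thm.~1]{Chr25a}. We include a proof along his lines, since we need it for partial cuts and with control of the indecomposable summands. General results which recover a stable category from a connective endomorphism algebra are due to Tomonaga \cite{Tom26} and Hanihara \cite{Han26}. Keller--Liu announce a comparison of their triangle quivers with those of Goncharov--Shen for adapted words. Our comparison treats all reduced words and rests on the cluster tilting modules of \cite{BIRS09,GLS11}. For polygons in type $A$, there is also a monoidal categorification \cite{HW26}.

\subsection{Loops, \texorpdfstring{$2$}{2}-cycles and traces}

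Over the algebraic closure, part (3) of Theorem~\ref{thm:main} says that an $\Omega$-stable cluster tilting object has no arrow $u\to gu$ and no path $u\to u'\to gu$, for $g\in\Omega$. This is the condition under which folding commutes with mutation, as in Demonet's work \cite{Dem11}. For trivial $\Omega$, it is the categorical form of the non-degeneracy problem in \cite[Section 1.4]{Chr25b}.

For modules over preprojective algebras, Geiss--Leclerc--Schr\"oer \cite{GLS06} deduce the absence of loops and $2$-cycles from the finiteness of the global dimension. This goes back to Lenzing's theorem that nilpotent elements then have trace zero \cite{Len69}. In our setting, $\End(T)$ can have infinite global dimension. We show that traces of nilpotent morphisms are nevertheless additive on all cofiber sequences of the Fukaya category. They therefore define a flow on the dual graph of the triangulation. Twisting by a rank one local system multiplies this flow by a scalar along one edge, which forces it to vanish. The argument needs no vanishing of traces on the preprojective algebra, which would fail in bad characteristic \cite{Sch16}.

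\subsection{What remains open}

We do not prove that every cluster tilting object is reachable from $T^0$. For the simply-laced triangle, this is by Lemma~\ref{lem:triangle} the reachability problem for rigid modules over preprojective algebras. Parts (2) and (3) of Theorem~\ref{thm:main} apply to all cluster tilting objects, reachable or not. We also do not treat punctures.

\section{Higher categorical preliminaries}

We fix a field $k$ and grade homologically. By a \emph{stable category} we mean a small, idempotent complete, $k$-linear stable $\infty$-category in which all $\Hom(X,Y)=H_0\Mor(X,Y)$ are finite dimensional. Its homotopy category is Krull--Schmidt. For a dg algebra $\G$, we write $\Df(\G)$ for the category of modules with finite dimensional total homology.

\subsection{Exact structures and cluster tilting objects}\label{subsec:exact}

Let $\partial\colon\F\to\mathcal{B}$ be an exact functor of stable categories. Suppose that it has a left and a right adjoint, and that their images have the same additive closure $\mathcal{P}$. A \emph{conflation} is a cofiber sequence whose image under $\partial$ splits. Its two morphisms are called an inflation and a deflation. Conflations are classified by
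\[ \E(X,Y)=\ker\big(\Ext^1(X,Y)\to\Ext^1(\partial X,\partial Y)\big)\,. \]
By adjunction, a morphism is a deflation if and only if it induces surjections on $\Hom(P,-)$ for all $P\in\mathcal{P}$, and dually for inflations. Thus $\F$ is a Frobenius exact $\infty$-category with projective-injective objects $\mathcal{P}$, compare \cite[Section 2.2]{Chr25b}. The quotient $\underline{\F}=\on{ho}\F/[\mathcal{P}]$ is triangulated, with extension groups $\E$ \cite{NP19}.

\begin{definition}
An object $T$ is \emph{rigid} if $\E(T,T)=0$. A basic rigid object $T$ is \emph{cluster tilting} if every $X\in\F$ admits a conflation
\begin{equation}\label{eq:resolution}
T_1\to T_0\to X\,,\qquad T_0,T_1\in\add T\,.
\end{equation}
The \emph{index} of $X$ is $\idx X=[T_0]-[T_1]\in K_0(\add T)$. The indecomposable summands of $T$ which lie in $\mathcal{P}$ are called \emph{frozen}.
\end{definition}

For such $T$, we have $\mathcal{P}\subset\add T$, and $\Hom(T,T_0)\to\Hom(T,X)$ is surjective. Every $X$ also has a two-term coresolution by $\add T$. To obtain it, choose a conflation $X\to P\to X'$ with $P\in\mathcal{P}$ and pull it back along a resolution \eqref{eq:resolution} of $X'$.

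\subsection{Cosingularity categories and Higgs categories}

Let $T$ be cluster tilting. We set $\G=\G_T=\tau_{\geq0}\Mor(T,T)$ and
\[ M(X)=\tau_{\geq 0}\Mor(T,X)\in\D(\G)\,. \]
For a cofiber sequence $X\to Y\to Z$, the long exact sequence shows that the total cofiber of $M(X)\to M(Y)\to M(Z)$ is the discrete module
\[ N=\on{coker}\big(\Hom(T,Y)\to\Hom(T,Z)\big)\,. \]
We call $N$ the \emph{defect} of the sequence.

We recall Wu's definition of the Higgs category \cite{Wu23}. Let $\mathcal{N}\subset\Df(\G)$ consist of the modules which vanish on the frozen summands. The fundamental domain consists of the cofibers $Q$ of morphisms in $\add\G$ which satisfy $\Ext^{>0}(Q,M(P))=0=\Ext^{>0}(M(P),Q)$ for $P\in\mathcal{P}$. The Higgs category $\mathcal{H}_\G$ is the full subcategory of $\Dp(\G)/\mathcal{N}$ on these objects.

Parts (1) and (2) of the following theorem are of the kind treated in \cite{Han26,Tom26}.

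\begin{theorem}\label{thm:abstract}
Let $\pi\colon\Dp(\G)\to\F$ be the exact functor extending the inclusion of $\add T$.
\begin{enumerate}[(1)]
\item The modules $M(X)$ and all finite modules are perfect.
\item The functor $\pi$ induces an equivalence $\CoSing(\G)=\Dp(\G)/\Df(\G)\simeq\F$.
\item The subcategory $\mathcal{H}_\G$ is extension closed, and $\pi$ induces an equivalence of exact $\infty$-categories $\mathcal{H}_\G\simeq\F$.
\item If $T'$ is another cluster tilting object, then $M|_{\add T'}$ extends to an equivalence $\Dp(\G_{T'})\simeq\Dp(\G_T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The defect of \eqref{eq:resolution} vanishes. Hence $M(X)$ is the cofiber of $M(T_1)\to M(T_0)$, it is perfect, and the natural map $\pi M(X)\to X$ is an equivalence. Any finite dimensional $\End(T)$-module is a defect, as one sees from a projective presentation. It is therefore perfect and annihilated by $\pi$. The same follows for all finite modules.

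(2) For perfect $Q$, we have $\Mor(Q,\Mor(T,Y))\simeq\Mor(\pi Q,Y)$. So $\Mor(T,Y)$ is right orthogonal to $\Df(\G)$. The cofiber $\tau_{<0}\Mor(T,Y)$ of $M(Y)\to\Mor(T,Y)$ is a colimit of finite modules. Thus $\Mor(T,Y)$ is the localization of $M(Y)$ away from $\Df(\G)$, and
\[ \Mor_{\CoSing(\G)}(Q,M(Y))\simeq\Mor(Q,\Mor(T,Y))\simeq\Mor(\pi Q,Y)\,. \]
Since $M(T)$ generates, the induced functor is fully faithful. It is essentially surjective by (1).

(3) The cofiber of $M(T_1)\to M(T_0)$ lies in the fundamental domain if and only if $\Hom(T_0,P)\to\Hom(T_1,P)$ is surjective for all $P\in\mathcal{P}$. This means that $T_1\to T_0$ is an inflation. So the fundamental domain consists of the modules $M(X)$. Furthermore,
\begin{equation}\label{eq:MorM}
\Mor(M(X),M(Y))\simeq\on{fib}\big(\tau_{\geq0}\Mor(T_0,Y)\to\tau_{\geq0}\Mor(T_1,Y)\big)
\end{equation}
has connective cover $\tau_{\geq0}\Mor(X,Y)$. For $n\geq0$, the composite
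\[ \Hom(M(X)[n],M(Y))\to\Hom_{\Dp(\G)/\mathcal{N}}(M(X)[n],M(Y))\to\Hom(X[n],Y) \]
is therefore bijective.

We claim that the first map is surjective. Represent a morphism in the quotient by $M(X)[n]\to Q\leftarrow M(Y)$, where the second map has cofiber $N\in\mathcal{N}$. As $M(X)[n]$ is connective, we may replace $Q$ by $Q\times_N\tau_{\geq0}N$, and so assume that $N$ is connective. Then $\Hom(N,M(Y)[1])\cong\Hom(N,\tau_{<0}\Mor(T,Y))=0$. Hence $M(Y)\to Q$ has a retraction, which proves the claim. It follows that $\mathcal{H}_\G\to\F$ is an equivalence.

The defect of a conflation lies in $\mathcal{N}$, so $M$ maps conflations to cofiber sequences in the quotient. Apply this to a conflation $X'\to P\to X$ with $P\in\mathcal{P}$. Since $M(P)$ is left orthogonal to $\mathcal{N}$, we have $\Ext^1(M(P),M(Y))=0$ in the quotient. So $\Ext^1(M(X),M(Y))$, computed in the quotient, is the cokernel of $\Hom(P,Y)\to\Hom(X',Y)$, which is $\E(X,Y)$. This proves (3).

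(4) For $X=Y=T'$, the complex \eqref{eq:MorM} is connective, since its homology in degree $-1$ embeds into $\E(T',T')=0$. It is thus $\G_{T'}$. A two-term coresolution of $T$ by $\add T'$ has zero defect, so $M(T')$ generates $\Dp(\G_T)$.
\end{proof}

We identify $K_0(\Dp(\G))$ with $K_0(\add T)$, so that $[M(X)]=\idx X$. The defect $N$ of $X\to Y\to Z$ has the class
\begin{equation}\label{eq:defect}
[N]=\idx X-\idx Y+\idx Z\,,
\end{equation}
compare \cite{Pal08}. By part (4), the indices of the indecomposable summands of any cluster tilting object form a basis of $K_0(\add T)$.

\subsection{Traces of nilpotent morphisms}\label{subsec:traces}

Let $R$ be a commutative $k$-algebra and $L\colon\on{ho}(\add T)\to\on{proj}R$ a $k$-linear functor. It extends to an exact functor $\bar L\colon\Dp(\G)\to\Dp(R)$, and we set $\Psi=\bar L\circ M$.

Let $\Theta$ be a $k$-linear autoequivalence of $\F$ preserving $\add T$, and $\eta\colon L\Theta\cong L$ a natural isomorphism. Then $\Theta$ acts on $\Dp(\G)$, compatibly with $M$, and $\eta$ extends to equivalences $\bar L\Theta\simeq\bar L$ and $\Psi\Theta\simeq\Psi$. For $f\colon X\to\Theta X$, we define $\tr_\Theta(f)\in R$ as the trace of the endomorphism $\eta\circ\Psi(f)$ of the perfect complex $\Psi(X)$. We call $f$ \emph{nilpotent} if its iterate $X\to\Theta^nX$ vanishes for some $n$.

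\begin{lemma}\label{lem:trace}
Let $(f_X,f_Y,f_Z)$ be a morphism from a cofiber sequence $X\to Y\to Z$ in $\F$ to its image under $\Theta$. If $f_Z$ is nilpotent, then $\tr_\Theta(f_Y)=\tr_\Theta(f_X)+\tr_\Theta(f_Z)$.
\end{lemma}

\begin{proof}
Traces are additive on cofiber sequences of perfect complexes. The two sides therefore differ by the trace of the induced map $N\to\Theta N$ on the defect, taken after applying $\bar L$. This map of discrete modules is nilpotent. As in \cite{Len69}, we filter $N$ by the kernels of its iterates. The subquotients are perfect by Theorem~\ref{thm:abstract}, and the induced maps on them are zero.
\end{proof}

\section{Topological Fukaya categories with general coefficients}

\subsection{Marked surfaces and their Fukaya categories}

A \emph{marked surface} $\bS$ is a compact oriented surface without closed components, together with a finite subset of $\partial\bS$ meeting every boundary component. We assume that it has an ideal triangulation and fix one. The boundary segments count as arcs. We number the sides of each triangle by $a\in\{1,2,3\}=\mathbb{Z}/3$, following the orientation.

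Let $\C$ be a stable category and $\F_\Delta=\on{Fun}(\Delta^1,\C)$. Let $\rho_1,\rho_2,\rho_3\colon\F_\Delta\to\C$ send a morphism to its source, its target and its cofiber. Their left adjoints are
\[ \lambda_1A=(A=A)\,,\qquad\lambda_2A=(0\to A)\,,\qquad\lambda_3A=(A[-1]\to0)\,. \]
Their right adjoints are $\lambda_3[1]$, $\lambda_1$ and $\lambda_2$. There is a natural cofiber sequence
\begin{equation}\label{eq:trianglesequence}
\lambda_2\rho_2X\to X\to\lambda_3\rho_1X[1]\,.
\end{equation}

Set $s_1=s_3=1$ and $s_2=-1$. For each internal arc $e$, which is side $a$ of a triangle $v$ and side $a'$ of a triangle $w$, choose an integer $n_e$ with $(-1)^{n_e}=-s_as_{a'}$.

\begin{definition}
The \emph{topological Fukaya category} $\F=\Fuk(\bS,\C)$ is the limit whose objects $X$ consist of an object $X_v\in\F_\Delta$ for each triangle and a gluing equivalence $\rho_aX_v\simeq\rho_{a'}X_w[n_e]$ for each internal arc. We write $X_e\in\C$ for the value on an arc $e$, and $\partial X$ for the tuple of values on the boundary arcs.
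\end{definition}

If $[2]\simeq\on{id}_\C$, this is the category of global sections of the non-singular perverse schober with trivial monodromy. It is thus the category used in \cite[Section 5.1]{Chr25b}, which goes back to Dyckerhoff--Kapranov \cite{DK18}. For general $\C$, it depends on the choices, and our results hold for all of them. By construction,
\begin{equation}\label{eq:MorF}
\Mor(X,Y)\simeq\on{fib}\Big(\bigoplus_v\Mor(X_v,Y_v)\to\bigoplus_{e\text{ internal}}\Mor(X_e,Y_e)\Big)\,.
\end{equation}
In particular, $\F$ is a stable category in our sense.

\subsection{Induction and gluing}

The description of induction by curves in this section is due to Christ \cite{Chr25a}. We suppress the shifts dictated by the gluing.

The \emph{corner maps} $\rho_a\to\rho_{a+1}$ are those of the tautological cofiber sequence. For the object $\lambda_aA$, this corner map is invertible and the other two vanish. The ends of arcs at a marked point are linearly ordered, so that consecutive ends lie on the sides $a$ and $a+1$ of a corner. For an end $h$, let $\bar h$ be the other end of its arc, and $Z_h$ the value of $Z\in\F$ on this arc. Composing all corner maps after $h$ gives a natural morphism $t_h\colon Z_h\to\partial Z$.

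The \emph{strand} from $h$ with label $A\in\C$ consists of one object $\lambda_aA$ for each corner after $h$, glued along the arcs between these corners.

Let $\bS'$ be obtained by cutting $\bS$ along some internal arcs. Let $\F'=\Fuk(\bS',\C)$, with boundary functor $\partial'$, and let $\res\colon\F\to\F'$ be the restriction. A marked point $c$ of $\bS'$ has a first end $c^-$ and a last end $c^+$, which we also regard as ends in $\bS$. Each boundary arc of $\bS'$ contains exactly one last end.

\begin{construction}
Let $X\in\F'$. For each marked point $c$ of $\bS'$, take the strand in $\bS$ from $c^+$ with label $X_{c^+}$. In each triangle $v$, form the direct sum of $X_v$ and of the pieces of these strands lying in $v$. On a cut arc with ends $h,\bar h$, both adjacent triangles have the value
\[ N_h\oplus N_{\bar h}\,,\qquad\text{where }N_h=\bigoplus_{c^+\leq h}X_{c^+}\,. \]
The direct sums thus glue to an object $\ind X\in\F$. It satisfies $\partial\ind X\simeq\bigoplus_cX_{c^+}$.
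\end{construction}

The object $X$ is a summand of $\res\ind X$, and the inclusion exhibits $\ind$ as left adjoint to $\res$. Indeed, consider \eqref{eq:MorF} for $\Mor(\ind X,Y)$. Each corner of a strand contributes $\Mor(\lambda_aA,Y_v)\simeq\Mor(A,\rho_aY_v)$. This cancels against the contribution of the arc through which the strand enters the corner. What remains is $\Mor(X,\res Y)$.

Cutting along all arcs, we obtain left adjoints $\ind_v$ and $\ind_e=\ind_v\lambda_a$ of the evaluations at triangles and arcs. For a boundary arc $b$, the object $\ind_bA$ is a strand going fully around a marked point. By the dual computation, it is also the image of $A$ under the right adjoint of the evaluation at its last arc. Hence Section~\ref{subsec:exact} applies to $\partial$, and $\mathcal{P}$ is the additive closure of these full strands.

By \eqref{eq:MorF} and the Yoneda lemma, there is a natural cofiber sequence
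\begin{equation}\label{eq:standard}
\bigoplus_{e\text{ cut}}\ind_eZ_e\to\ind\res Z\to Z\,.
\end{equation}
It is a conflation, since the counit has a section after applying $\res$. We record two further consequences of the construction.
\begin{enumerate}[(A)]
\item Let $h=d^-$ be an end of a cut arc. For the object $\ind X$, the map $t_h$ restricts on $N_h$ to the inclusion into $\partial\ind X$. On $N_{\bar h}$, it vanishes on all summands except the last one, which is $X_{d^-}$. It sends this summand to $X_{d^+}$ by the composite of the corner maps of $X$ at $d$.
\item If $\varphi\colon\ind X\to Z$ is adjoint to $\varphi'\colon X\to\res Z$, then $\partial\varphi$ restricts on $X_{c^+}$ to $t_{c^+}\circ\varphi'_{c^+}$.
\end{enumerate}
As $X_{d^+}$ is not among the summands defining $N_h$, (A) shows that $(t_h,t_{\bar h})$ is a split monomorphism on $(\ind X)_h$.

\begin{proposition}\label{prop:gluing}
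\begin{enumerate}[(1)]
\item The functor $\ind$ preserves conflations, and $\res\ind X\simeq X\oplus P$ with $P$ projective.
\item There is an isomorphism $\E(\ind X,\ind Y)\cong\E(X,Y)$.
\item The functor $\ind$ preserves indecomposability. The only non-isomorphic indecomposables with isomorphic images are the two projectives which are induced from the two sides of a cut arc $e$ and map to the same object $\ind_eA$.
\item If $T'\in\F'$ is cluster tilting, then so is the basic object $T$ with $\add T=\add(\ind T')$. For a finite dimensional $\End(T)$-module $N$, seen as a functor on $\add T$, we have
\begin{equation}\label{eq:gluingclass}
[N]=\ind[N\circ\ind]-\sum_{e\text{ cut}}\ind_e[N\circ\ind_e]\,.
\end{equation}
\end{enumerate}
\end{proposition}

In the last term, $\C$ carries the split exact structure, for which a basic additive generator is cluster tilting.

\begin{proof}
(1) The first claim follows from the formula for $\partial\ind X$. For the second, note that cutting divides each strand into full strands of $\bS'$.

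(2) Let $\xi\colon\ind X\to\ind Y[1]$ have the adjoint $\xi'$. If $\partial'\xi'=0$, then $\partial\xi=0$ by (B). If $\partial\xi=0$, then $\xi$ vanishes on the cut arcs, because $(t_h,t_{\bar h})$ is natural and split injective on the target. So $\partial'\xi'=0$. Hence $\E(\ind X,\ind Y)\cong\E(X,Y\oplus P)=\E(X,Y)$.

(3) Let $X$ be indecomposable and $\varphi$ an idempotent endomorphism of $\ind X$. Let $f\in\End(X)$ be the first component of the adjoint $X\to X\oplus P$. By (A) and (B), the matrix of $\partial\varphi$ on $\bigoplus_cX_{c^+}$ is triangular with diagonal $(f_{c^+})$, up to some exceptional entries. These are maps $X_{c^+}\to X_{d^+}$, with $c^+=d^-$ in $\bS$, which factor through the corner map $X_{d^-}\to X_{d^+}$.

We claim that the exceptional entries lie in the radical of $\C$. Suppose first that $X$ is not projective. If $X_{d^-}\to X_{d^+}$ were not radical, the identity of some $A\neq0$ would factor through it. By the two adjunctions, the full strand around $d$ with label $A$ would have an endomorphism which factors through $X$ and induces the identity on the image $A$ of its corner map. This endomorphism is not nilpotent, so $X$ would have a projective summand by Fitting's lemma. Suppose next that $X$ is projective, and so a summand of a full strand around some $d$. Its corner maps at all other marked points vanish. Its boundary values lie on the arcs containing $d^-$ and $d^+$. Neither of these arcs of $\bS'$ contains the last end of the predecessor $c$ of $d$, so $X_{c^+}=0$. This proves the claim.

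Since $f$ is nilpotent or invertible, the idempotent $\partial\varphi$ is $0$ or $1$. Replacing $\varphi$ by $1-\varphi$ if needed, we may assume $\partial\varphi=0$. As in (2), $\varphi$ then vanishes on the cut arcs. Its image $Z$ thus restricts to a summand of $X\oplus P$ with zero boundary values. Either $\res Z=0$, or $\res Z\cong X$ and $\partial'X=0$, in which case $P=0$. In both cases $\varphi$ is trivial.

A non-projective $X$ can be recovered from $\ind X$ by (1). Applying what we have just shown to the decomposition of $\bS'$ into triangles, we see that the indecomposable projectives are the full strands with indecomposable labels. Their images are the objects $\ind_eA$, with $e$ a cut arc or a boundary arc. Such an object consists of one strand from each end of $e$. One recovers $e$ and $A$ from the places where the multiplicities of the corner objects increase as one turns around the marked points.

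(4) The object $T$ is rigid by (2). For $Z\in\F$, choose a resolution $T'_1\to T'_0\to\res Z$. By \eqref{eq:standard}, the composite $\ind T_0'\to Z$ is a deflation, and its fiber lies in a conflation with end terms $\ind T_1'$ and $\bigoplus_e\ind_eZ_e$. Both lie in $\add T$, so this conflation splits. Hence $T$ is cluster tilting and
\[ \idx Z=\ind(\idx\res Z)-\sum_e[\ind_eZ_e]\,. \]
Write $N$ as the defect of a cofiber sequence. By adjunction, $N\circ\ind$ and $N\circ\ind_e$ are the defects of its restrictions. Now \eqref{eq:gluingclass} follows from \eqref{eq:defect}.
\end{proof}

\subsection{The triangle}\label{subsec:triangle}

Suppose that $\C$ has an additive generator. We identify $\on{ho}\C$ with the category of finitely generated projective left modules over a finite dimensional algebra $\Pi$. This algebra is self-injective, as $\on{ho}\C$ is triangulated. Let $\Phi\colon\on{ho}\F_\Delta\to\on{mod}\Pi$ send a morphism to its cokernel.

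\begin{lemma}\label{lem:triangle}
The functor $\Phi$ sends conflations to short exact sequences. It induces an equivalence $\on{ho}\F_\Delta/[\lambda_1\C,\lambda_3\C]\simeq\on{mod}\Pi$ and a bijection between cluster tilting objects and cluster tilting modules.
\end{lemma}

\begin{proof}
An object of $\F_\Delta$ unrolls to an acyclic complex of projective modules. A conflation gives a degreewise split short exact sequence of such complexes, and hence a short exact sequence of cokernels.

The functor $\Phi$ is full and essentially surjective, and annihilates $\lambda_1\C$ and $\lambda_3\C$. Suppose that $\Phi(f)=0$ for $f\colon X\to Y$. Then $\rho_2f$ lifts to $\rho_1Y$. Subtracting a morphism which factors through $\lambda_1\rho_2X$, we may assume $\rho_2f=0$. By \eqref{eq:trianglesequence}, $f$ then factors through $\lambda_3\C$. This gives the equivalence.

Since $\Phi$ identifies $\lambda_2\C$ with the projective modules, it induces a triangle equivalence $\underline{\F_\Delta}\simeq\underline{\on{mod}}\,\Pi$. On both sides, an object is cluster tilting if and only if it contains the indecomposable projectives and is cluster tilting in the stable category.
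\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
A cluster tilting object of $\F_\Delta$ contains $\lambda_2A$ for every indecomposable $A$. So (b) implies that $\C$ has an additive generator, and (a) and (b) are equivalent by Lemma~\ref{lem:triangle}. Proposition~\ref{prop:gluing} shows that (b) and (c) are equivalent. The last statement follows from Theorem~\ref{thm:abstract}.
\end{proof}

\section{Dynkin coefficients and the seeds of Goncharov--Shen}

\subsection{The \texorpdfstring{$1$}{1}-cluster categories}\label{subsec:CI}

Let $I$ be a Dynkin diagram. We normalize its Cartan matrix by $\alpha_i=\sum_jC_{ij}\omega_j$, and define $i^*$ by $\alpha_{i^*}=-w_0\alpha_i$.

Suppose first that $I$ is simply-laced. We use the following facts, which hold over any field, see \cite[Sections 3 and 4.3]{Chr25b}. The category $\C_I$ satisfies $[2]\simeq\on{id}$. The image of $\Pi_2(I)$ is an additive generator, with connective endomorphism algebra $\Pi_2(I)$. Thus $\Pi$ is the preprojective algebra. The indecomposable objects $A_i=\Pi e_i$ satisfy $A_i[1]\cong A_{i^*}$, and $A_{i^*}$ has socle $S_i$. The Auslander--Reiten triangles are $A_i\to\bigoplus_{j\sim i}A_j\to A_i$. We identify the split Grothendieck group of $\C_I$ with the weight lattice by $[A_i]=\omega_i$. The simple functor at $A_i$ then has class $\alpha_i$.

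\begin{theorem}[{\cite[Thm.~1.1, Sections 4.4 and 5.3]{Chr25b}}]\label{thm:Christ}
For simply-laced $I$, there is a cluster tilting object $T\in\Fuk(\bS,\C_I)$ such that $\G_T$ is smooth and the dg functor $\coprod_b\Pi_2(I)\to\G_T$, given by induction from the boundary arcs, has a left $3$-Calabi--Yau structure.
\end{theorem}

Together with Theorem~\ref{thm:abstract} and \cite{Wu23}, this implies that the triangulated category $\underline{\Fuk}(\bS,\C_I)$ is $2$-Calabi--Yau.

Now let $I$ be arbitrary. There is a simply-laced Dynkin quiver $\tilde I$ with an action of a group $\Omega$, such that the vertices of $I$ are the orbits, no arrow lies inside an orbit, and $\alpha_i$ and $\omega_i$ are the orbit sums. The types $B_n$ and $C_n$ arise from $A_{2n-1}$ and $D_{n+1}$ with $|\Omega|=2$. Type $F_4$ arises from $E_6$ with $|\Omega|=2$, and $G_2$ from $D_4$ with $|\Omega|=3$. We fix a Galois extension $K/k$ with group $\Omega$, and an algebraic closure $\bar k\supset K$.

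\begin{definition}
Let $\Omega$ act diagonally on $K\otimes_k\Pi_2(\tilde I)$. We define $\Pi_2(I)$ as the dg algebra of invariants and set $\C_I=\CoSing(\Pi_2(I))$.
\end{definition}

By Galois descent, $K\otimes\Pi_2(I)\cong K\otimes\Pi_2(\tilde I)$. Extension and restriction of scalars preserve the localizing subcategories generated by the finite modules. Thus the extension of scalars $X\mapsto X_{\bar k}$, from $\C_I$ to the category $\C_{\tilde I}$ over $\bar k$, satisfies
\begin{equation}\label{eq:basechange}
\Mor(X_{\bar k},Y_{\bar k})\simeq\bar k\otimes\Mor(X,Y)\,.
\end{equation}
By \eqref{eq:MorF}, the same holds for the Fukaya categories, and also with $K$ in place of $\bar k$. In particular, $X_{\bar k}\in\add Y_{\bar k}$ implies $X\in\add Y$, since an $\add Y$-approximation splits if it does so over $\bar k$. Hence $\C_I$ is a stable category with additive generator $\Pi_2(I)$, whose connective endomorphism algebra is $\Pi_2(I)$.

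The category $\C_I$ also satisfies $[2]\simeq\on{id}$. Indeed, an equivalence $\on{id}\simeq[2]$ over $K$ is a $K$-linear combination of transformations defined over $k$. The center of the preprojective algebra is local, so the non-invertible transformations form a subspace. One of the terms is therefore invertible.

\subsection{Recollections on the seeds}

We recall the exchange matrices of \cite{GS19}, see also \cite[Def.~5.4]{GK21}. Fix a reduced word $(i_1,\dots,i_N)$ of $w_0$, and let $w_t$ be the product of its first $t$ reflections. For each $j\in I$, there is a unique $t=t_j$ with $w_{t-1}\alpha_{i_t}=\alpha_j$.

\begin{definition}\label{def:seed}
The seed of the triangle has a vertex $y_j$ for each $j\in I$. Its other vertices are the pairs $(t,i)$ with $0\leq t\leq N$ and $i\in I$, where $(t-1,i)=(t,i)$ if $i\neq i_t$. Its matrix $\eps$ is the sum of the following contributions.
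\begin{itemize}
\item For $1\leq t\leq N$, set $i=i_t$, $l=(t-1,i)$, $r=(t,i)$, and $m_j=(t,j)$ for $j\neq i$. The $t$-th letter contributes
\begin{gather*}
\eps(r,l)=-\eps(l,r)=1\,,\\
\eps(r,m_j)=-\eps(l,m_j)=\tfrac12C_{ij}\,,\qquad\eps(m_j,l)=-\eps(m_j,r)=\tfrac12C_{ji}\,.
\end{gather*}
If $t=t_j$, it also contributes $\eps(l,y_j)=\eps(y_j,r)=1$ and $\eps(y_j,l)=\eps(r,y_j)=-1$.
\item In addition, $\eps(y_j,y_{j'})=\frac12\on{sgn}(t_{j'}-t_j)C_{jj'}$.
\end{itemize}
The vertices with label $i$ on the sides $1,2,3$ are $(0,i)$, $(N,i^*)$ and $y_{i^*}$. The seed of $\bS$ is the amalgamation of the seeds of its triangles. On each internal arc, the vertex with label $i$ on one side is identified with the vertex with label $i^*$ on the other side, and the matrices are added. The vertices on boundary arcs are frozen.
\end{definition}

The row of a non-frozen vertex $u$ gives the exponents in the exchange relation at $u$. The global sign of $\eps$ has no effect on the cluster algebra.

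\begin{remark}\label{rem:folding}
Replacing each letter by the vertices in its orbit gives a reduced word of the longest element for $\tilde I$. The root $w_{t-1}\alpha_{i_t}$ is the sum of the corresponding orbit of roots of $\tilde I$. It is simple if and only if they are, because roots have connected support. So the vertices of the seed for $I$ are the orbits of vertices of the seed for $\tilde I$. Comparing the contributions letter by letter gives
\begin{equation}\label{eq:folding}
\eps(u,u')=\sum_{\tilde u\in u}\tilde\eps(\tilde u,\tilde u')\qquad\text{for any }\tilde u'\in u'\,.
\end{equation}
\end{remark}

\subsection{The cluster tilting object of a seed}\label{subsec:T0}

In this section, $I$ is simply-laced and $k$ is algebraically closed. Let $J_i=\Pi(1-e_i)\Pi$ and
\[ V_{(t,i)}=\Pi e_i/J_{i_1}\cdots J_{i_t}e_i\,. \]
Let $t^+$ be the next position of the letter $i_t$, or $N+1$ if there is none. We use the following results of \cite[Chapter III]{BIRS09}, see \cite{GLS11} for the dual statements. The modules $V_t=V_{(t,i_t)}$ are the indecomposable summands of a cluster tilting module $V$. The module $V_{(t,i)}$ has dimension vector $\omega_i-w_t\omega_i$. The quiver of $\add V$ has the arrows $V_{t^+}\to V_t$, and the arrows $V_t\to V_p$ for adjacent $i_t,i_p$ with $t<p<t^+\leq p^+$.

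We also need the formula
\begin{equation}\label{eq:socle}
\dim\Hom(S_j,V_{(t,i)})=\max\big(0,-(\alpha_j,w_t\omega_i)\big)\,.
\end{equation}
To see this, regard $V_{(t,i)}$ as a module over the completed preprojective algebra $\hat\Pi$ of the extended diagram. The kernel $U$ of $\hat\Pi e_i\to V_{(t,i)}$ is a summand of a tilting module. Its minimal projective resolution $P''\to P'$ has no common summand in its two terms \cite[Section III.1]{BIRS09}, and $[P']-[P'']=w_t\omega_i$. By the $2$-Calabi--Yau property of $\hat\Pi$, the space $\Hom(S_j,V_{(t,i)})$ is dual to $\Ext^1(U,S_j)$, whose dimension is the multiplicity of $\hat\Pi e_j$ in $P''$.

By Lemma~\ref{lem:triangle}, $V$ corresponds to a cluster tilting object of $\F_\Delta$. Its summands $T_u$ are indexed by the vertices of the seed. They are the minimal projective presentations of the modules $V_t$, together with
\[ T_{(0,i)}=\lambda_1A_i\qquad\text{and}\qquad T_{y_j}=\lambda_3A_{j^*}\,. \]
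Note that $T_{(N,i)}=\lambda_2A_i$. Let $S_u$ be the simple module at $u$, and write $[S_u]=\sum_{u'}\chi(u,u')[T_{u'}]$. Let $C^\partial$ be the matrix which is the Cartan matrix on each of the three sides and zero elsewhere.

\begin{proposition}\label{prop:trianglematrix}
We have $\chi=\eps+\frac12C^\partial$.
\end{proposition}

\begin{proof}
{\bf Step 1: entries between summands of $V$.}
Let $u$ belong to $V$, and write $S_u$ as the defect of a sequence $X\to Y\to T_u$ with $Y$ in the additive closure of the cluster tilting object. As $S_u$ vanishes on $\lambda_1\C$ and $\lambda_3\C$, the functors $\rho_1$ and $\rho_3$ split this sequence. Since $\Phi=\ker(\rho_3\to\rho_1[1])$, the sequence $0\to\Phi X\to\Phi Y\to V_u$ is exact. Moreover, $\Phi$ preserves resolutions. By \eqref{eq:defect}, the restriction of $\chi$ to the summands of $V$ is therefore the Euler matrix of the simple $\End(V)$-modules.

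If $V_u$ is not projective, its two exchange sequences give projective resolutions of the simple right and left modules at $u$. So if one of $V_u,V_{u'}$ is not projective, then $\chi(u,u')=\#(u\to u')-\#(u'\to u)$. If $V_u$ is projective, the minimal resolution of $S_u$ comes from a minimal resolution $0\to V''\to V'\to\on{rad}V_u\to0$ by $\add V$. Here $V''$ has no injective summand. So $\chi(u,u')=\delta_{uu'}-\#(u'\to u)$ if $V_{u'}$ is projective as well.

For adjacent $i_t,i_p$ with $t<p<t^+$, Definition~\ref{def:seed} gives the entry $0$, $1$ or $\frac12$ from $V_t$ to $V_p$, according to whether $p^+<t^+$, $p^+>t^+$ or $p^+=t^+$. The entry from $V_{t^+}$ to $V_t$ is $1$. Up to skew-symmetry, there are no other non-zero entries. This proves the formula on this block.

\smallskip
{\bf Step 2: linear relations determining the other entries.}
For $a=2,3$, set $\on{wt}_a(u)=[\rho_aT_u]$, with coordinates $\on{wt}_a(u)_i$ in the basis of fundamental weights. The functor $\rho_a$ sends $\idx X$ to $[\rho_aX]$, and hence $[S_u]$ to $[S_u\circ\lambda_a]$. Thus
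\begin{equation}\label{eq:rows}
\sum_{u'}\chi(u,u')\on{wt}_a(u')=\begin{cases}\alpha_i&\text{if }T_u=\lambda_aA_i\,,\\0&\text{otherwise.}\end{cases}
\end{equation}
Next, apply the right adjoint $\lambda_{a-1}$ of $\rho_a$ to the Auslander--Reiten triangle of $A_i$. The defect has dimension $\on{wt}_a(u)_i$ at $u$. Thus
\begin{equation}\label{eq:columns}
\sum_u\on{wt}_a(u)_i\,\chi(u,u')=\begin{cases}C_{ij}&\text{if }T_{u'}=\lambda_{a-1}A_j\,,\\0&\text{otherwise.}\end{cases}
\end{equation}
The vectors $(\on{wt}_2,\on{wt}_3)$ of the vertices $(0,i)$ and $y_j$ form a basis. So \eqref{eq:rows} determines the remaining entries in the rows of $V$, and \eqref{eq:columns} then determines the remaining rows. It suffices to check both relations for $\eps+\frac12C^\partial$. As $\eps$ is skew-symmetric, both are equivalent to
\begin{equation}\label{eq:check}
\sum_{u'}\eps(u,u')\on{wt}_a(u')=\begin{cases}\alpha_i/2&\text{if }T_u=\lambda_aA_i\,,\\-\alpha_i/2&\text{if }T_u=\lambda_{a-1}A_i\,,\\0&\text{otherwise.}\end{cases}
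\end{equation}

\smallskip
{\bf Step 3: proof of \eqref{eq:check}.}
For $a=2$, we have $\on{wt}_2(t,i)=\omega_i$ and $\on{wt}_2(y_j)=0$. A letter $i$ contributes $\alpha_i/2$ in row $r$, and $-\alpha_i/2$ in row $l$, and nothing in the other rows. The sum telescopes to \eqref{eq:check}.

For $a=3$, fix $j$ and let $n(u)=\on{wt}_3(u)_{j^*}$. Then $n(y_{j'})=\delta_{jj'}$. The object $\rho_3T_{(t,i)}$ is the injective hull of $V_{(t,i)}$. By \eqref{eq:socle},
\[ \mu_t:=\sum_in(t,i)\alpha_i=\begin{cases}0&\text{if }t<t_j\,,\\-w_t^{-1}\alpha_j&\text{if }t\geq t_j\,.\end{cases} \]
Let $D_t$ be the vector with entry $\frac12(\alpha_p,\mu_t)$ at the vertex $(t,p)$, for $p\in I$, and zero elsewhere. Leaving aside the vertices $y_{j'}$, the letter $i=i_t$ contributes
\[ \tfrac12(\alpha_i,\mu_{t-1})\text{ in row }r\,,\qquad-\tfrac12(\alpha_i,\mu_t)\text{ in row }l\,,\qquad\tfrac12(\alpha_p,\mu_{t-1}-\mu_t)\text{ in row }m_p\,. \]
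If $t\neq t_j$, then $\mu_t$ is the reflection of $\mu_{t-1}$ in $\alpha_i$, and this vector is $D_{t-1}-D_t$. If $t=t_j$, then $\mu_{t-1}=0$ and $\mu_t=\alpha_i$. The vertex $y_j$ adds $-1$ in row $r$ and $1$ in row $l$, which again gives $D_{t-1}-D_t$. The total is $-D_N$, with $\mu_N=\alpha_{j^*}$, as required.

Finally, in row $y_{j'}$, the letter $t_{j'}$ contributes $n(r)-n(l)$. This is $0$ if $t_{j'}<t_j$, it is $1$ if $j'=j$, and it is $C_{j'j}$ if $t_{j'}>t_j$. Adding $\eps(y_{j'},y_j)$ gives $\frac12C_{j'j}$ in all three cases.
\end{proof}

Choose a reduced word for each triangle of $\bS$. Let $T^0$ be the cluster tilting object of $\Fuk(\bS,\C_I)$ obtained from Proposition~\ref{prop:gluing}.

\begin{proposition}\label{prop:surfacematrix}
The indecomposable summands of $T^0$ are indexed by the vertices of the seed of $\bS$. For non-frozen $u$, we have $[S_u]=\sum_{u'}\eps(u,u')[T^0_{u'}]$.
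\end{proposition}

\begin{proof}
The summands with label $i$ on the three sides are $\lambda_1A_i$, $\lambda_2A_i[1]$ and $\lambda_3A_i$. By the parity of $n_e$, induction identifies the label $i$ with the label $i^*$ across each internal arc. The first claim thus follows from part (3) of Proposition~\ref{prop:gluing}. For the second, combine \eqref{eq:gluingclass} with Proposition~\ref{prop:trianglematrix}. At a vertex on an internal arc, the two terms $\frac12C^\partial$ cancel against the class of the simple functor on that arc.
\end{proof}

\section{The absence of loops and \texorpdfstring{$2$}{2}-cycles}

In this section, $k$ is algebraically closed and $\F=\Fuk(\bS,\C_{\tilde I})$. The group $\Omega$ acts $k$-linearly on $\Pi_2(\tilde I)$, hence on $\C_{\tilde I}$ and on $\F$. We call $T$ \emph{$\Omega$-stable} if $gT\cong T$ for all $g\in\Omega$. Our goal is the following.

\begin{theorem}\label{thm:noloops}
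Let $T\in\F$ be an $\Omega$-stable cluster tilting object, $u$ a non-frozen vertex of its quiver, and $g\in\Omega$. Then there is no arrow $u\to gu$ and no path $u\to u'\to gu$.
\end{theorem}

\subsection{Recollections on mutation}

Since $\underline{\F}$ is $2$-Calabi--Yau, its rigid objects are determined by their indices \cite[Thm.~2.3]{DeK08}. For non-frozen $u$, the minimal approximations of $T_u$ by the other summands give the \emph{exchange conflations}
\begin{equation}\label{eq:exchange}
T_u^*\to B_u\to T_u\,,\qquad T_u\to B'_u\to T_u^*\,.
\end{equation}
Replacing $T_u$ by the indecomposable object $T_u^*$ gives a cluster tilting object $\mu_uT$ \cite{IY08}.

Suppose that there is no loop at $u$. Then $B_u$ and $B'_u$ record the arrows ending and starting at $u$, and the two conflations have the defects $S_u$ and $0$. Hence
\begin{equation}\label{eq:simpleclass}
[S_u]=[B'_u]-[B_u]\,.
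\end{equation}
Furthermore, $\Hom(T,B'_u)\to\Hom(T,B_u)\to\Hom(T,T_u)$ begins a projective resolution of $S_u$. Thus
\begin{equation}\label{eq:Ext2}
\Ext^2_{\End(T)}(S_u,S_{u'})=0\quad\text{unless there is an arrow }u\to u'\,.
\end{equation}

\subsection{The trace argument}

\begin{proposition}\label{prop:free}
Let $T$ be an $\Omega$-stable cluster tilting object, and let $u,u'$ be non-frozen vertices with free orbits. Then there is no arrow $u\to gu$ and no path $u\to u'\to gu$.
\end{proposition}

\begin{proof}
We treat the two assertions in parallel, assuming the first when proving the second. Suppose that such an arrow or path exists.

\smallskip
{\bf Step 1: a non-zero trace.}
Let $\mathcal{O}$ be the orbit category of $\on{ho}(\add T)$, with morphism spaces $\bigoplus_g\Hom(X,gY)$. The algebra $\End_{\mathcal{O}}(T)$ is a crossed product of $\End(T)$ with $\Omega$. Since the orbits are free, $S_u$ and $S_{u'}$ induce simple modules over it. The extension groups of these are $\bigoplus_g\Ext^n(S_u,S_{gu'})$. Write $\on{Irr}=\on{rad}/\on{rad}^2$ for the spaces of arrows in $\mathcal{O}$. We define a functor $L\colon\mathcal{O}\to\on{proj}R$.

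In the first case, $\on{Irr}(T_u,T_u)\neq0$. Let $R=k[x]/(x^2)$ and choose a non-zero functional $\xi$ on this space. Set $L(T_u)=R$, and $L(f)=\xi(f)x$ for radical $f$. All other indecomposables are sent to zero.

In the second case, $T_u$ and $T_{u'}$ are not isomorphic in $\mathcal{O}$, and have no loops. Let $R=k[x,y]/(x^2,y^2)$. Choose non-zero functionals $\xi$ on $\on{Irr}(T_u,T_{u'})$ and $\xi'$ on $\on{Irr}(T_{u'},T_u)$. Set $L(T_u)=L(T_{u'})=R$, and send all other indecomposables to zero. Morphisms between the two objects act by $\xi x$ and $\xi'y$. By \eqref{eq:Ext2} and the first assertion, neither of the two simple modules has a self-extension of degree $2$. So the $2$-cycles at $T_u$, and those at $T_{u'}$, are linearly independent modulo $\on{rad}^3$. As $(x,y)^3=0$, our assignments extend uniquely to a functor.

The functor $L$ restricts to a functor on $\on{ho}(\add T)$ with isomorphisms $\eta_g\colon Lg\cong L$. Section~\ref{subsec:traces} thus gives traces $\tr_g$. Let $\tau_g(f)$ be the coefficient of $x$, respectively of $xy$, in $\tr_g(f)$. By construction, $\tau_g(f)\neq0$ for some $g$ and some radical, hence nilpotent, morphism $f\colon T_u\to gT_u$.

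Apply Lemma~\ref{lem:trace} to the natural sequences \eqref{eq:standard}, with all arcs cut, and \eqref{eq:trianglesequence}. We obtain a side $(v,a)$ and a nilpotent morphism $z\colon A\to gA$ in $\C_{\tilde I}$ such that
\begin{equation}\label{eq:nonzero}
\tau_g(\ind_v\lambda_az)\neq0\,.
\end{equation}
This side is not a boundary arc, as $L$ vanishes on projective objects. We will choose $\xi$ and $\xi'$ such that \eqref{eq:nonzero} is impossible.

\smallskip
{\bf Step 2: twisting by local systems.}
For an internal arc $e$ and $c\in k^\times$, let $\Theta_{e,c}$ be the autoequivalence of $\F$ which multiplies the gluing equivalence at $e$ by $c$. These functors commute with each other, with $\Omega$, and with the evaluations at triangles. By adjunction, there are $\Omega$-equivariant equivalences
\[ \kappa_v\colon\ind_v\simeq\Theta_{e,c}\ind_v\,. \]
On the two sides of an internal arc, the functors $\ind_v\lambda_a$ and $\ind_w\lambda_{a'}$ are identified up to shift, by the mate of the gluing equivalence. Under this identification, $\kappa_v$ and $\kappa_w$ agree on all arcs except $e$. On $e$, they differ by the factor $c^{\pm1}$.

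The functor $\Theta_{e,c}$ fixes the summands of $T^0$, so it preserves indices. It therefore fixes every summand of $T$ up to isomorphism. Choosing such isomorphisms, we obtain automorphisms of the one or two spaces $\on{Irr}$ from Step 1. For varying $e$, these automorphisms commute up to scalars. Taking determinants shows that the scalars are $d$-th roots of unity, where $d$ is the product of the dimensions. Since $c$ has a $d$-th root $c_0$ and $\Theta_{e,c}\simeq\Theta_{e,c_0}^d$, the automorphisms in fact commute.

Let $A_0$ be an additive generator of $\C_{\tilde I}$. Each $\Psi(\ind_v\lambda_aA_0)$ is a two-term complex of free $R$-modules, whose ranks do not depend on $\xi$ and $\xi'$. So there is a bound $D$ for the dimensions of their endomorphism algebras which does not depend on $\xi$ and $\xi'$. Fix $c$ with $c^n\neq1$ for $1\leq n\leq D$, and write $\Theta_e=\Theta_{e,c}$. We now choose $\xi$ and $\xi'$ to be common eigenvectors of all $\Theta_e$.

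Then $L\Theta_e$ is isomorphic to the twist of $L$ by the automorphism of $R$ which rescales the variables by the eigenvalues. Let $\nu_e$ be the eigenvalue of $\xi$ in the first case, and the product of the two eigenvalues in the second. We have $\tau_g(\Theta_ef)=\nu_e\tau_g(f)$. As $\Theta_e\ind_v\simeq\ind_v$, \eqref{eq:nonzero} forces $\nu_e=1$ for all $e$. After rescaling $L(T_{u'})$ in the second case, we obtain isomorphisms $\eta_e\colon L\Theta_e\cong L$.

\smallskip
{\bf Step 3: the flow vanishes.}
Fix an internal arc $e$. Let $\theta_v=\eta_e\circ\Psi(\kappa_v)$, which is a natural automorphism of $\Psi\ind_v$. For nilpotent $z\colon A\to gA$ and $n\geq0$, set
\[ \phi^n_{v,a}(z)=\tr\big(\theta_v^n\circ\eta_g\circ\Psi(\ind_v\lambda_az)\big)\in R\,. \]
By the naturality of $\eta_g$ and $\eta_e$, this is the trace $\tr_{g\Theta_e^n}$ of the nilpotent morphism obtained by composing $\ind_v\lambda_az$ with the $n$-th iterate of $\kappa_v$. Apply Lemma~\ref{lem:trace} to the images of $A\to0\to A[1]$ and of $\lambda_2A\to\lambda_1A\to\lambda_3A[1]$. This gives
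\[ \phi^n_{v,a}(z[1])=-\phi^n_{v,a}(z)\qquad\text{and}\qquad\sum_as_a\phi^n_{v,a}(z)=0\,. \]
Sum the second relation over all triangles. The boundary arcs contribute zero. By the parity of the gluing shifts, the two terms of each internal arc other than $e$ cancel. What remains is
\[ (1-c^{\pm n})\,\phi^n_{v,a}(z)=0\,, \]
where $(v,a)$ is either side of $e$. Hence $\phi^n_{v,a}(z)=0$ for $1\leq n\leq D$.

On the functor $\Psi\ind_v\lambda_a$, the automorphism $\theta_v$ lies in an algebra of dimension at most $D$. So the identity is a linear combination of $\theta_v,\dots,\theta_v^D$. It follows that $\tr_g(\ind_v\lambda_az)=\phi^0_{v,a}(z)=0$. As $e$ was arbitrary, this contradicts \eqref{eq:nonzero}.
\end{proof}

\subsection{Frozen vertices}

Let $\bS^+$ be obtained by attaching a triangle to each boundary arc of $\bS$. Let $\iota\colon\F\to\F^+=\Fuk(\bS^+,\C_{\tilde I})$ be the induction functor. We choose $\Omega$-stable cluster tilting objects on the new triangles, using a word as in Remark~\ref{rem:folding}. By Proposition~\ref{prop:gluing}, each cluster tilting object $T\in\F$ extends to a cluster tilting object $T^+\in\F^+$. The objects $\iota T_u$ are pairwise non-isomorphic indecomposable summands of $T^+$, and none of them is frozen.

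The functor $\iota$ sends \eqref{eq:exchange} to the exchange conflations of $\iota T_u$. Indeed, the images are approximations because $(\mu_uT)^+$ is rigid. They are minimal because $\iota T_u^*$ is indecomposable and not a summand of $T^+$.

\begin{proof}[Proof of Theorem~\ref{thm:noloops}]
Proposition~\ref{prop:free} for the trivial group excludes loops and $2$-cycles among non-frozen vertices. Every $\Omega$-orbit is free or a fixed point. If $u$ is fixed, an arrow $u\to gu$ is a loop. If $u$ or $u'$ is fixed, a path $u\to u'\to gu$ gives a $2$-cycle. In the other cases, Proposition~\ref{prop:free} applies to $\Omega$. This proves the theorem unless $u'$ is frozen. In that case, we pass to $T^+$. It has the same arrows at $u$ and at $gu$, and $u'$ is no longer frozen.
\end{proof}

\begin{remark}\label{rem:FZ}
In particular, no cluster tilting object of $\underline{\F^+}$ has loops or $2$-cycles. By \cite[Thm.~II.1.6]{BIRS09}, its quiver changes under mutation by the Fomin--Zelevinsky rule. The same thus holds in $\F$ for all arrows with a non-frozen endpoint.
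\end{remark}

\section{The equivalence and the categorification in all types}\label{sec:proof}

We return to the setting of Theorem~\ref{thm:main}. Let $\F=\Fuk(\bS,\C_I)$, and let $\tilde\F$ be the category $\Fuk(\bS,\C_{\tilde I})$ over $\bar k$, with its $\bar k$-linear action of $\Omega$.

\subsection{Descent}

The formulas of Section~\ref{subsec:T0} make sense for $\Pi=H_0\Pi_2(I)$. They define an object $T^0=\bigoplus_uT^0_u\in\F$, indexed by the vertices of the seed for $I$. Over $\bar k$, the ideal $J_i$ becomes the product of the ideals of the vertices in the orbit $i$. Hence $(T_u^0)_{\bar k}$ is the sum of the summands in the orbit $u$ of the cluster tilting object of $\tilde\F$ for the unfolded words.

\begin{lemma}\label{lem:descent}
A basic object $T\in\F$ is cluster tilting if and only if $T_{\bar k}$ is. In this case, $T_{\bar k}$ is $\Omega$-stable, and extension of scalars is a bijection from the indecomposable summands of $T$ to the sums over the orbits of indecomposable summands of $T_{\bar k}$.
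\end{lemma}

\begin{proof}
By \eqref{eq:basechange}, extension of scalars preserves and reflects rigidity, deflations and approximations. Suppose that $T_{\bar k}$ is cluster tilting. A right $\add T$-approximation of any object becomes a deflation with fiber in $\add T_{\bar k}$. It is thus a deflation with fiber in $\add T$, and $T$ is cluster tilting.

This applies to $T^0$. Its summands $T^0_u$ are indecomposable by Proposition~\ref{prop:gluing}, since the modules $V_t$ have simple tops. So $K_0(\add T^0)$ is the lattice of $\Omega$-invariants in $K_0(\add T^0_{\bar k})$. We take indices with respect to these two objects.

Now let $T$ be cluster tilting. A two-term coresolution of $T^0$ by $\add T$ extends to $\bar k$. Passing to minimal approximations, each summand of $T^0_{\bar k}$ has a two-term coresolution by $\add T_{\bar k}$. So the indices of the summands of $T_{\bar k}$ generate $K_0(\add T^0_{\bar k})$. The rigid object $T_{\bar k}$ thus has at least as many non-isomorphic summands as $T^0_{\bar k}$. By \cite[Thm.~4.1]{AIR14}, it is cluster tilting up to multiplicities.

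The objects $(T_u)_{\bar k}$ have no common summands for different $u$. For frozen $u$, they are orbit sums. For non-frozen $u$, they are rigid with invariant index, and hence $\Omega$-stable. The number of orbits of summands of $T_{\bar k}$ is the rank of the invariant lattice, which is the number of summands of $T$. Each $(T_u)_{\bar k}$ is therefore a multiple of a single orbit sum. The multiplicity is $1$, since the indices of the $T_u$ form a basis of the invariant lattice.
\end{proof}

\begin{lemma}\label{lem:CY}
For every cluster tilting object $T\in\F$, the dg algebra $\G_T$ is smooth. The dg functor $f\colon\coprod_b\Pi_2(I)\to\G_T$ given by induction has a left $3$-Calabi--Yau structure.
\end{lemma}

\begin{proof}
The equivalences in part (4) of Theorem~\ref{thm:abstract} commute with $f$. So we may take $T=T^0$. Its extension $T_K$ is cluster tilting by Lemma~\ref{lem:descent}, applied over $K$. The same equivalences and Theorem~\ref{thm:Christ} then show that the lemma holds for $K\otimes\G$. Smoothness descends, as $\G$ is a summand of the bimodule $K\otimes\G$.

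Let $W$ be the relative negative cyclic homology of $f$ in degree $3$. As $K/k$ is finite, the corresponding group over $K$ is $K\otimes W$. A class induces a morphism between two cofiber sequences of perfect bimodules, and is a Calabi--Yau structure if this morphism is an equivalence \cite{BD19}. The two outer components depend linearly on the class. Up to shift, one has the source $\G^!$, the bimodule dual of $\G$, and the other has the target $\G$.

The algebra $\End(T_K)$ is connected. For a triangle, this follows from the connectedness of $\tilde I$ and the maps $\lambda_2A\to\lambda_1A\to\lambda_3A[1]$. In general, it follows since $\bS$ is connected and induction is faithful. So the bimodule $K\otimes\G$ and its dual are indecomposable, with finite dimensional local endomorphism rings.

For each outer component, the classes in $K\otimes W$ which make it non-invertible therefore form a proper subspace. Its intersection with $W$ is proper as well. As $W$ is not the union of two proper subspaces, some class in $W$ makes both outer components invertible, and hence also the middle one. Its restriction to $\coprod_b\Pi_2(I)$ is then non-degenerate too. Indeed, induction along $f$ is conservative on perfect bimodules, because every simple module of the source is restricted from $\G$.
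\end{proof}

\subsection{Proof of the main theorem}

For a cluster tilting object $T\in\F$ and non-frozen $u$, let $B_u\to T_u$ and $T_u\to B'_u$ be the minimal approximations by the other summands. There is \emph{no loop} at $u$ if every radical endomorphism of $T_u$ factors through $B_u$. There is \emph{no $2$-cycle} at $u$ if $B_u$ and $B'_u$ have no common summand. The \emph{extended exchange matrix} $\eps_T$ is defined by
\[ [B'_u]-[B_u]=\sum_{u'}\eps_T(u,u')[T_{u'}]\,. \]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(2) Combine Theorem~\ref{thm:abstract} and Lemma~\ref{lem:CY}.

(3) By Lemma~\ref{lem:descent}, Theorem~\ref{thm:noloops} applies to $T_{\bar k}$. Extension of scalars preserves radical morphisms, and hence minimal approximations. There are no arrows inside the orbit $u$, so
\[ (B_u)_{\bar k}=\bigoplus_{\tilde u\in u}B_{\tilde u}\,,\qquad(B'_u)_{\bar k}=\bigoplus_{\tilde u\in u}B'_{\tilde u}\,. \]
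The theorem now shows that there is no loop and no $2$-cycle at $u$. The formulas also show that $\eps_T$ arises from $\eps_{T_{\bar k}}$ by \eqref{eq:folding}.

The fiber of $B_u\to T_u$ and the cofiber of $T_u\to B'_u$ both extend to $\bigoplus_{\tilde u\in u}T^*_{\tilde u}$. They are thus isomorphic, and we denote them by $T_u^*$. The object $\mu_uT$ extends to the result of the commuting mutations at all $\tilde u\in u$. By Lemma~\ref{lem:descent}, it is cluster tilting and $T_u^*$ is indecomposable.

By Remark~\ref{rem:FZ}, these mutations negate the entries of $\tilde\eps=\eps_{T_{\bar k}}$ which involve the orbit $u$. To any other entry $\tilde\eps(\tilde p,\tilde q)$, they add
\[ \sum_{\tilde u\in u}\Big([\tilde\eps(\tilde p,\tilde u)]_+[\tilde\eps(\tilde u,\tilde q)]_+-[-\tilde\eps(\tilde p,\tilde u)]_+[-\tilde\eps(\tilde u,\tilde q)]_+\Big)\,, \]
where $[n]_+=\max(n,0)$. By Theorem~\ref{thm:noloops}, no two entries from one orbit to another have opposite signs. Summing over the orbit of $\tilde p$ therefore gives the mutation rule for $\eps_T$.

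(1) By \eqref{eq:simpleclass} and Proposition~\ref{prop:surfacematrix}, the matrix of $T^0_{\bar k}$ is that of the seed for $\tilde I$. Now apply Remark~\ref{rem:folding}.

(4) By (1) and (3), every sequence of mutations produces a cluster tilting object and a seed with the same extended exchange matrix. We compare the indices of the non-frozen summands, taken modulo frozen summands, with the $g$-vectors of the cluster variables.

Set $b_{pu}=-\eps_T(u,p)$. By \cite[Thm.~3.1]{DeK08}, applied over $\bar k$ to the mutations in the orbit $u$, the indices $\gamma$ and $\gamma'$ of a rigid object with respect to $T$ and $\mu_uT$ are related by
\[ \gamma'_u=-\gamma_u\,,\qquad\gamma'_p=\gamma_p+[b_{pu}]_+\gamma_u-b_{pu}\min(\gamma_u,0)\quad(p\neq u)\,. \]
The $g$-vectors obey the same rule under a mutation of the initial seed \cite{NZ12,GHKK18}. With respect to its own cluster, a summand and its cluster variable both give the same unit vector. By induction, the index with respect to $T^0$ equals the $g$-vector with respect to the initial seed.

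Two non-frozen cluster variables are equal if and only if their $g$-vectors are, for any choice of coefficients \cite{GHKK18,CL20}. Two non-projective reachable summands are isomorphic if and only if their indices agree. This holds over $\bar k$ by \cite[Thm.~2.3]{DeK08}, and descends by \eqref{eq:basechange}. We obtain a bijection $X\mapsto x_X$ from the reachable indecomposable summands to the cluster variables, which sends reachable cluster tilting objects to clusters. If we extend it by $x_{X\oplus Y}=x_Xx_Y$, the exchange relations read
\[ x_{T_u}\,x_{T_u^*}=x_{B_u}+x_{B'_u}\,.\qedhere \]
\end{proof}

\end{document}
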